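\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Real-time planar limit of 1D Fermi mixtures at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the planar-limit dynamics of two species of one dimensional fermions with unequal masses and a $\delta$-function repulsion, a system not solved by the Bethe ansatz. For every mass ratio different from one, and every coupling $g/\sqrt N$ above a finite threshold, the Schr\"odinger evolution of locally zero-temperature states converges to explicit collective field equations as long as their solution is regular. The species are locked to one velocity, and the collective potential is $\frac{\pi^2}{6}(m_1^{-1/3}\rho_1+m_2^{-1/3}\rho_2)^3$. The proof gives a rate and uses no ergodic hypothesis. The threshold scales as the inverse square of the mass difference, and this order is optimal for the collective potential. The impenetrable gas with alternating masses is treated as well.
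\end{abstract}
\maketitle

\section{Introduction}

The planar limit originated in gauge theory~\cite{tHooft} and was soon solved for matrix quantum mechanics, whose eigenvalues are free fermions~\cite{BIPZ}. Their density is a collective field with a cubic potential~\cite{JS}, which at large $N$ moves as an ideal fluid~\cite{Pol}. For fermions with a contact interaction of strength $g$, Ma and Yang conjectured that $E/N^2$ tends to a function of $\alpha=g/\sqrt N$~\cite{MY}. Zuo and Gao interpreted this scaling as a planar limit and proposed classical evolution equations for the two components~\cite{ZG}. Their argument is formal. It solves the interacting fermion problem only for the ground state at $\alpha=\infty$, with equal masses.

Static limits of this kind are understood rigorously for bosons~\cite{LSY}. The time-dependent limit is harder, since it is an Euler limit at fixed density and coupling. Nachtergaele and Yau obtained such a limit under unproved assumptions on the dynamics, including ergodicity~\cite{NY}. Unconditional results are known in mean-field scalings~\cite{GP,CSWZ} and for disordered harmonic chains~\cite{HH}. Recent derivations treat the integrable quantum Calogero model~\cite{BE} and the classical Toda lattice~\cite{AN}. For generic interactions the problem remains open~\cite{PS}.

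Here we prove the time-dependent planar limit for two species with unequal masses. Their scattering is in general diffractive~\cite{McG}, so the Bethe ansatz is unavailable. The coupling is finite and fixed, and each species may feel its own time-dependent potential. We know of no earlier derivation for this system. The mechanism is that a wall between heavy and light particles costs energy. Separation by mass was predicted for large mass ratios in~\cite{CH} and found in few-body calculations in~\cite{PGS}. We need it as a local inequality, which lets the excess energy control both the stress and the tunnelling of one species through the other. The dynamical argument follows the relative energy method~\cite{Daf,Bre,GP}. Driving two diffusions by one noise to prove a convexity inequality is in the spirit of Borell~\cite{Bor}.

Section II states the limit. Section III proves an energy bound for impenetrable particles with arbitrary masses, and section IV extends it to finite coupling. Section V derives the dynamics. Section VI constructs initial states, examines the threshold and treats the alternating gas. A summary closes the paper.

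\section{Collective field equations and 1D Fermi mixtures}

Take $N=N_1+N_2$ fermions in a hard-wall box of length $\sqrt N$, with coupling $g=\alpha\sqrt N$ and potentials $NU_a(t,x/\sqrt N)$, where $U_a\in C^2$. In units of the box length the Hamiltonian is $NH$, and
\begin{equation}
i\hbar\partial_t\Psi=H\Psi,\qquad
H=\sum_j\Big[\frac{p_j^2}{2m_j}+U_j(t,x_j)\Big]+\alpha\hbar\sum_{j\in1,\,k\in2}\delta(x_j-x_k).
\label{H}
\end{equation}
Here $\hbar=1/N$, $p_j=-i\hbar\partial_j$ and $x_j\in(0,1)$. A quantity with a particle index takes the value for that particle's species. By antisymmetry we order the particles within each species. Then $\Psi$ is a normalized $H^1$ function vanishing at the walls and where like particles meet. For $\alpha=\infty$ it also vanishes where unlike particles meet. Put
\[
\sigma_a=m_a^{-1/3},\qquad \kappa=|\sigma_1-\sigma_2|,
\]
and fix an interval $[\sigma_-,\sigma_+]\subset(0,\infty)$ containing both $\sigma_a$.

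With $D_t=\partial_t+u\partial_x$, the limiting equations are
\begin{gather}
\partial_t\rho_a+\partial_x(\rho_au)=0,\qquad
\Big(\sum_am_a\rho_a\Big)D_tu+\partial_xP=-\sum_a\rho_a\partial_xU_a,\label{euler}\\
w=\sigma_1\rho_1+\sigma_2\rho_2,\qquad P=\frac{\pi^2}{3}w^3,\qquad \mu=\frac{\pi^2}{2}w^2.\label{eos}
\end{gather}
Thus the collective potential is $\mu w-P=\pi^2w^3/6$.

Consider a solution on $[0,T]$ with $\rho_a\ge0$, $\nu_a=\int\rho_a>0$ and $\nu_1+\nu_2=1$. We call it \emph{regular} if
\begin{itemize}
\item $u$ has Lipschitz first derivatives and vanishes at the walls;
\item $w$ is Lipschitz and strictly positive;
\item $\rho_1/(\rho_1+\rho_2)$ has bounded variation at $t=0$.
\end{itemize}
Both smooth mixtures and sharp interfaces are allowed. Piecewise smooth data that are compatible at the walls and interfaces give such solutions for a positive time~\cite{LY}.

Assume $|N_a-N\nu_a|\le1$, and set $n_a(t,x)=\int_0^x\rho_a$. If $j$ is the $l$-th particle of species $a$, let $q_j(0)$ be the first point where $n_a=\nu_a(l-\frac12)/N_a$, and let $\dot q_j=u(t,q_j)$. The microscopic densities of particles, current, kinetic energy and interaction energy are
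\begin{align*}
\varrho_a&=\frac1N\sum_{j\in a}\langle\delta(x-x_j)\rangle,&
J_a&=\frac1{Nm_a}\sum_{j\in a}{\rm Re}\langle\Psi,\delta(x-x_j)p_j\Psi\rangle,\\
\tau^0&=\frac1N\sum_j\frac{\langle p_j\Psi,\delta(x-x_j)p_j\Psi\rangle}{2m_j},&
\omega&=\frac{\alpha\hbar}N\sum_{j\in1,\,k\in2}\langle\delta(x_j-x_k)\delta(x-x_j)\rangle,
\end{align*}
with $\omega=0$ for $\alpha=\infty$. Let $\tau$ be $\tau^0$ with $p_j$ replaced by $p_j-m_ju(t,x_j)$. We measure the distance from the classical flow by
\begin{equation}
e=\tau+\omega-\mu\sum_a\sigma_a\varrho_a+P,\qquad
\mathcal E=\int_0^1e\,\dd x,\qquad
D=\frac1N\sum_j\langle(x_j-q_j)^2\rangle .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\it There is a constant $C_0$, depending only on $\sigma_\pm$, with the following property. Take a regular solution, and suppose that
\begin{equation}
\alpha\kappa^2\ge C_0\max w\qquad\text{or}\qquad\alpha=\infty .\label{thr}
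\end{equation}
If $\varepsilon_N=|\mathcal E(0)|+\sqrt{D(0)}+N^{-1/2}\le1$, then for $0\le t\le T$
\begin{equation}
|\mathcal E(t)|+D(t)+\int\omega\le C\varepsilon_N,\label{main}
\end{equation}
with $C$ independent of $N$ and $\alpha$. Tested against any Lipschitz function, the differences
\[
\varrho_a-\rho_a,\qquad J_a-\rho_au,\qquad
\tau^0+\omega-\frac12\sum_am_a\rho_au^2-\frac{\pi^2}6w^3
\]
are $O(\sqrt{\varepsilon_N})$. Every regular solution admits initial states with $\varepsilon_N=O(N^{-1/2})$.}\medskip

The mean-field equations of~\cite{ZG} give each component its own flow, with a mutual force linear in $\alpha$. In the range (\ref{thr}) the limit has a single velocity and is independent of $\alpha$. This holds even when the external forces push the species in opposite directions.

\section{Dyson Brownian motion and 1D impenetrable particles}

In this section and the next, $\hbar=1$ and the positive constants $c,C$ depend only on $\sigma_\pm$. Let $\Omega_L=\{0<X_1<\dots<X_n<L\}$ and $R_i=X_{i+1}-X_i$. For arbitrary $\sigma_i\in[\sigma_-,\sigma_+]$ write
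\[
S=\sum_i\sigma_i,\qquad K_i=\frac{\sigma_i^3}2\int|\partial_i\psi|^2,\qquad K=\sum_iK_i .
\]

\medskip\noindent\textbf{Lemma 1.} {\it For real normalized $\psi\in H_0^1(\Omega_L)$ and any measurable sets $A_i\subset\Omega_L$,}
\begin{equation}
K+\frac{\pi^2}3L-\frac{\pi^2}2S+C\ge c\sum_{i<n}(\sigma_{i+1}-\sigma_i)^2
+c\sum_i\Big[\int_{A_i}|\partial_i\psi|^2-C\Big(\int_{A_i}\psi^2\Big)^{1/3}\Big].\label{L1}
\end{equation}

This is trivial for $n\le2$. For $n\ge3$ we compare $\psi$ with free fermions of equal mass.

\emph{The reference gas.} On $Y_1<\dots<Y_n<Y_1+n$, taken modulo common translations, let $\psi_0=\prod_{i<j}\sin[\pi(Y_j-Y_i)/n]$. This is the free fermion ground state on a ring of length $n$, and
\[
-\nabla^2\psi_0=n\beta\psi_0,\qquad \beta=\frac{\pi^2}3(1-n^{-2}).
\]
Let $Y$ have density proportional to $\psi_0^2$. With $\Gamma(y)=\frac\pi n\cot\frac{\pi y}n$ and $\Lambda=-\Gamma'$, set
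\[
b_i=\partial_i\ln\psi_0=\sum_{j\ne i}\Gamma(Y_i-Y_j),\qquad
M_i=-\partial_ib_i=\sum_{j\ne i}\Lambda(Y_i-Y_j).
\]
Differentiating the eigenvalue equation, and using cyclic symmetry and integration by parts, gives
\begin{equation}
\big(\tfrac12\nabla^2+b\cdot\nabla\big)b_i=0,\qquad \EE b_i^2=\beta,\qquad \EE M_i=2\beta.\label{bM}
\end{equation}

The correlation functions are Gram determinants of unit vectors $\mathbf e(y)$ with $\|\mathbf e'\|^2=\beta$. Subtract $\mathbf e(0)$ from the other vectors and apply Hadamard's inequality. For $|y|,|y'|\le n/2$ this gives
\begin{equation}
\rho^{(2)}(0,y)\le C\min(1,y^2),\qquad
\rho^{(3)}(0,y,y')\le C\min(1,y^2)\min(1,y'^2).\label{corr}
\end{equation}
In the same range $\Lambda(y)\le C/y^2$.

Let $A$ be an event of probability $p$ on any space carrying $Y$. Split $M_i$ at distance $s=p^{1/3}$. By (\ref{corr}), the near part has mean at most $Cs$ and the far part has second moment at most $C/s$. Hence $\EE[M_i;A]\le Cp^{1/3}$. Integration by parts gives
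\[
2\EE\big[|b_i|(|b_i|-s)_+\big]=\EE[M_i;|b_i|>s]\qquad(s>0).
\]
So $z(s)=s^3\,\mathbb P(|b_i|>s)$ obeys $z(2s)\le Cz(s)^{1/3}$. Since $z\le1$ for $s\le1$, it is bounded. Integrating this tail bound yields
\begin{equation}
\EE[b_i^2;A]\le Cp^{1/3}.\label{tail}
\end{equation}

Next fix $i<n$. Put $r=Y_{i+1}-Y_i$, let $r'$ be the next gap on the ring, and define
\[
\xi=b_{i+1}-b_i-\frac2r,\qquad \eta=b_i+b_{i+1},\qquad \varphi=\frac kre^{-kr}\quad(k\ge1).
\]
On $(0,n)$ we have $\Gamma(y)\le1/y$ and $\Lambda(y)\ge1/y^2$. Every other particle contributes negatively to $\xi$, and keeping only the next one gives
\begin{equation}
-\xi\ge\frac r{r'(r+r')}.\label{xi}
\end{equation}
By (\ref{corr}), $\EE\varphi^2\le Ck$ and $\EE\varphi\le C/k$. Integrating by parts along $\partial_i+\partial_{i+1}$, which leaves $r$ fixed, gives
\[
2\EE[\varphi\eta^2]=\EE\Big[\varphi\sum_{j\ne i,i+1}\big(\Lambda(Y_i-Y_j)+\Lambda(Y_{i+1}-Y_j)\big)\Big]\le C/k .
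\]
Therefore $\EE[\varphi|\eta|]\le C/k$. Finally,
\[
G=\frac{1-(1+r)e^{-r}}{rr'(r+r')}\quad\text{satisfies}\quad \EE G\ge c_1>0 .
\]
Indeed $\EE r=\EE r'=1$, so $r,r'\le4$ with probability at least $1/2$. On that event $G\ge cr$, while $\mathbb P(r<s)\le Cs^3$. We fix $k$ so large that $\EE[\varphi|\eta|]\le c_1/2$.

\emph{The coupling.} Both sides of (\ref{L1}) are continuous in $H^1$ and unchanged by $\psi\to|\psi|$. So we may take $\psi$ proportional to
\[
\Big[\phi^2+\epsilon^2X_1^2(L-X_n)^2\prod_iR_i^2\Big]^{1/2},\qquad \phi\in C_c^\infty(\Omega_L),\quad\epsilon>0 .
\]
Put $a_i=\partial_i\ln\psi$. Using the same Brownian motions in both equations, solve
\begin{equation}
\dd X_i=\sigma_i^2a_i(X)\,\dd t+\sigma_i\,\dd B_i,\qquad \dd Y_i=b_i(Y)\,\dd t+\dd B_i .
\end{equation}
The second process is Dyson's Brownian motion on the circle~\cite{Dys}.

These diffusions are symmetric with respect to $\psi^2$ and $\psi_0^2$. A symmetric diffusion is recurrent, hence conservative, if there are compactly supported cutoffs tending to one with Dirichlet energies tending to zero~\cite[Sec.~1.6]{FOT}. Such cutoffs exist here, since $\psi$ and $\psi_0$ vanish at least linearly on the boundary. Thus neither process reaches the boundary.

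Start $X$ and $Y$ independently in their stationary laws. Let $\bar\EE$ denote expectation averaged over $0\le t\le t_*$. Its marginals are still $\psi^2$ and $\psi_0^2$. Define $\Delta_i=\sigma_ia_i-b_i$ and
\begin{align*}
F&=\sum_ib_i\Big(X_i-\frac LnY_i\Big)\\
&=\sum_{i<j}\Gamma(Y_j-Y_i)\Big[X_j-X_i-\frac Ln(Y_j-Y_i)\Big].
\end{align*}
Each term in the last sum is at least $-L/n$. For $Y_j-Y_i\le n/2$ this follows from $0\le y\Gamma(y)\le1$, and otherwise from the same bound on the complementary arcs. Treating nearest neighbours separately gives
\begin{equation}
F\ge\sum_{i<n}\frac{R_i}{Y_{i+1}-Y_i}-C_{n,L}.\label{Flow}
\end{equation}
By It\^o's formula and (\ref{bM}), the drift of $F$ is $\sum_i[\sigma_i^2a_ib_i-\sigma_iM_i-\frac Ln(b_i^2-M_i)]$. Completing the square, its $\bar\EE$-mean is
\begin{equation}
K+\beta L-\frac32\beta S-\frac12\sum_i\sigma_i\bar\EE\Delta_i^2 .\label{driftF}
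\end{equation}

\emph{The cost of a change of mass.} For each $i<n$ with $d_i=(\sigma_{i+1}-\sigma_i)/2\ne0$, set
\[
\zeta=\frac{R_i-\frac12(\sigma_i+\sigma_{i+1})r}{d_i},\qquad
f_i=\frac{1-e^{-kr}\cos k\zeta}r,\qquad \Xi=\sigma_{i+1}\Delta_{i+1}-\sigma_i\Delta_i .
\]
Then
\[
\dd r=(2/r+\xi)\dd t+\dd B_{i+1}-\dd B_i,\qquad
\dd\zeta=(\eta+\Xi/d_i)\dd t+\dd B_{i+1}+\dd B_i .
\]
The two noises are independent and $rf_i$ is harmonic in $(r,\zeta)$. So the drift of $f_i$ is $\xi\partial_rf_i+(\eta+\Xi/d_i)\partial_\zeta f_i$. We have
\[
-\partial_rf_i=\frac{1-(1+kr)e^{-kr}\cos k\zeta}{r^2}\ge\frac{1-(1+r)e^{-r}}{r^2},\qquad|\partial_\zeta f_i|\le\varphi .
\]
By (\ref{xi}), the drift of $d_i^2f_i$ is therefore at least $d_i^2(G-\varphi|\eta|)-|d_i|\varphi|\Xi|$. This lower bound is integrable, and its $\bar\EE$-mean is at least
\begin{equation}
\frac{c_1}4d_i^2-C\,\bar\EE(\Delta_i^2+\Delta_{i+1}^2).\label{driftf}
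\end{equation}

Since $0\le f_i\le k+k|\zeta|/r$, (\ref{Flow}) shows that $Z=F-\epsilon_0\sum_id_i^2f_i$ is bounded below whenever $\epsilon_0k\sigma_+\le1$. Also $Z$ is integrable at $t=0$. By stopping and Fatou's lemma, any integrable upper bound for its drift has $\bar\EE$-mean at least $-O(1/t_*)$. Take $\epsilon_0$ small, depending only on $\sigma_\pm$. Then (\ref{driftF}) and (\ref{driftf}) give
\[
K+\beta L-\frac32\beta S\ge c\sum_id_i^2+c\sum_i\bar\EE\Delta_i^2-O(1/t_*).
\]
By (\ref{tail}),
\[
\int_{A_i}|\partial_i\psi|^2=\bar\EE[a_i^2;X\in A_i]\le C\bar\EE\Delta_i^2+C\Big(\int_{A_i}\psi^2\Big)^{1/3}.
\]
Let $t_*\to\infty$, and use $\beta\le\pi^2/3$ and $\frac32\beta S\ge\frac{\pi^2}2S-C$. This proves Lemma 1.

\section{Local energy bound and 1D fermions at finite coupling}

Consider $n$ particles with a fixed sequence of species in an interval of length $L$. Let $\mathcal J$ be the set of gaps between unlike neighbours. Let $\psi\in H^1(\Omega_L)$ be real and normalized, and let it vanish on $R_i=0$ for $i\notin\mathcal J$. No condition is imposed at the ends of the interval.

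Each contact surface is shared by two orderings, so we assign to this ordering the interaction energy
\[
W=\frac g2\sum_{i\in\mathcal J}\int_{R_i=0}\psi^2 .
\]
Let $K_\partial$ be the sum of $K_i$ over the first particle, the last particle and all particles bordering a gap in $\mathcal J$.

\medskip\noindent\textbf{Lemma 2.} {\it If $w\ge0$ and $g\kappa^2\ge C_0w$, then
\begin{equation}
K+\frac12W\ge c\kappa^2K_\partial+w^2\Big(\frac{\pi^2}2S-C\Big)-\frac{\pi^2}3w^3L .\label{L2}
\end{equation}
For impenetrable particles the same holds for all $w\ge0$, without the terms $W$ and $K_\partial$.}\medskip

The case $w=0$ is trivial, and by scaling we may otherwise take $w=1$. For impenetrable particles, fix the positions of the first and last particles and apply Lemma 1 between them.

For finite $g$ we use the IMS localization formula~\cite{CFKS}. With a small constant $\gamma$, put
\[
\vartheta(r)=\max\Big\{0,\frac\pi2-\gamma\ln(1+gr)\Big\},\qquad \ell=\frac{e^{\pi/(2\gamma)}-1}g ,
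\]
so that $\vartheta=0$ for $r\ge\ell$. For $\mathcal T\subset\mathcal J$ define
\[
\psi_{\mathcal T}=\psi\prod_{i\in\mathcal T}\sin\vartheta(R_i)\prod_{i\in\mathcal J\setminus\mathcal T}\cos\vartheta(R_i).
\]
Then $\sum_{\mathcal T}\psi_{\mathcal T}^2=\psi^2$. Summing over $\mathcal T$ preserves $W$ and can only increase each $K_i$. The total increase of $K$ is at most the expectation of
\begin{equation}
\sigma_+^3\gamma^2\sum_{i\in\mathcal J}\frac{\mathbf 1(R_i<\ell)}{(R_i+1/g)^2}.\label{IMS}
\end{equation}
It suffices to prove (\ref{L2}) for each normalized $\phi\propto\psi_{\mathcal T}$, with (\ref{IMS}) subtracted from the left side.

Call a particle \emph{frozen} if it is first, last, or borders a gap in $\mathcal T$. There are at most $2|\mathcal T|+2$ frozen particles. The others form at most $|\mathcal T|+1$ blocks.

\emph{Frozen particles.} Expanding $\int_0^d\big(f'-\frac f{2(r+1/g)}\big)^2\ge0$ gives, for any $d>0$,
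\[
\int_0^df'^2+\frac g2f(0)^2\ge\frac14\int_0^d\frac{f^2}{(r+1/g)^2}.
\]
Give a quarter of each frozen particle's kinetic energy to each of its two gaps. The remaining half covers its share of $c\kappa^2K_\partial$.

Together with $W/2$, these quarters yield $c\int\phi^2/(R_i+1/g)^2$ for every gap in $\mathcal J$ that touches a frozen particle. For small $\gamma$, half of this absorbs the corresponding term of (\ref{IMS}). For $i\in\mathcal T$ we have $R_i<\ell$ on the support of $\phi$, so the other half is at least $cg^2e^{-\pi/\gamma}$.

\emph{Blocks.} Fix the frozen positions and all other blocks. As a function of one block, $\phi$ satisfies Dirichlet conditions on every face, so Lemma 1 applies after normalization. Let $\mathcal X$ be the left side of (\ref{L1}) for this block. Let $\mathcal J'$ be the set of its interior unlike gaps, and put $Q_i=\int_{R_i<\ell}|\partial_i\phi|^2$. The one dimensional Hardy and Poincar\'e inequalities give
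\[
\int_{R_i<\ell}\frac{\phi^2}{R_i^2}\le4Q_i,\qquad\int_{R_i<\ell}\phi^2\le\ell^2Q_i .
\]

First choose $A_i=\{R_i<\ell\}$ for $i\in\mathcal J'$, and $A_i$ empty otherwise. By Young's inequality, $C\ell^{2/3}Q_i^{1/3}\le Q_i/2+C'\ell$, so
\[
\mathcal X\ge c\sum_{i\in\mathcal J'}Q_i+(c\kappa^2-C\ell)|\mathcal J'| .
\]
Next choose $A_i$ to be the whole simplex for the particles of the block that enter $K_\partial$, and empty otherwise. There are at most $2|\mathcal J'|+2$ such particles, so
\[
\mathcal X\ge cK_\partial^{\rm block}-C(|\mathcal J'|+1).
\]

Average these two bounds, giving the second the weight $\epsilon_1\kappa^2$ with $\epsilon_1$ small. Fix $\gamma$ small enough that the $Q_i$ also absorb the remaining terms of (\ref{IMS}). Then take $C_0$ so large that the coefficient $c\kappa^2-C\ell-C\epsilon_1\kappa^2$ of $|\mathcal J'|$ is nonnegative. This gives (\ref{L2}) for the block.

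Now add the blocks, whose total length is at most $L$, and integrate over the fixed variables. The block constants and the frozen particles' share of $S$ cost at most $C(|\mathcal T|+1)$. Since $g\ge C_0/\sigma_+^2$, the gain $cg^2e^{-\pi/\gamma}|\mathcal T|$ pays for $C|\mathcal T|$ when $C_0$ is large. This proves Lemma 2.

\section{Modulated energy and 1D real-time dynamics}

We return to (\ref{H}). Constants may now depend on the masses, the potentials and the regular solution, but not on $N$ or $\alpha$.

\emph{Positivity.} Define the relative velocities
\[
V_j=\frac{{\rm Re}[\bar\Psi(p_j-m_ju)\Psi]}{m_j|\Psi|^2},
\]
with $V_j=0$ where $\Psi=0$. Then
\[
|(p_j-m_ju)\Psi|^2=\hbar^2\big|\partial_j|\Psi|\big|^2+m_j^2V_j^2|\Psi|^2 .
\]
Let $\mathcal V=N^{-1}\sum_j\langle V_j^2\rangle$. The relative currents $v_a=J_a-u\varrho_a$ obey $\int|v_a|\le\sqrt{\mathcal V}$. Let $\partial$ be the set of particles that have an unlike nearest neighbour, and put
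\[
\mathcal K_\partial=\frac{\hbar^2}N\sum_j\int\mathbf 1(j\in\partial)\,\big|\partial_j|\Psi|\big|^2 .
\]

Divide $[0,1]$ into cells of length $\lambda=1/\lceil\sqrt N\rceil$. Let $w_b$ be the mean of $w$ on cell $b$, and set
\[
\hat w_b=\frac1{N\lambda}\sum_{x_j\in b}\sigma_j,\qquad\mathcal B=\lambda\sum_b(w_b-\hat w_b)_+^2 .
\]
Fix the contents and ordering of a cell, and all positions outside it. Apply Lemma 2 to $|\Psi|$ with coupling $N\alpha$ and parameter $Nw'$, where $w'=\min(w_b,\hat w_b)$. This is allowed by (\ref{thr}). After multiplication by $\hbar^2/N$, the last two terms of (\ref{L2}) are at least
\[
\lambda[\mu(w')\hat w_b-P(w')]-C/N .
\]
The bracket exceeds $\mu(w_b)\hat w_b-P(w_b)$ by $\frac{\pi^2}6(2w_b+\hat w_b)(w_b-\hat w_b)_+^2$.

Replacing Lipschitz functions by constants on each cell costs $O(\lambda)$ in total. Summing over cells, we obtain for a suitable $C_1$
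\begin{equation}
\mathcal G:=\mathcal E+C_1\lambda\ge\lambda+c\Big(\mathcal V+\int\omega+\mathcal K_\partial+\langle\mathcal B\rangle\Big).\label{coer}
\end{equation}
For $\alpha=\infty$ the term $\mathcal K_\partial$ is omitted. Weighting each cell by the minimum of a Lipschitz function $\chi\ge0$ gives likewise
\begin{equation}
\int\chi e\ge-C_\chi\lambda .\label{pos}
\end{equation}

\emph{Energy balance.} For smooth $\phi$ vanishing at the walls,
\begin{align*}
&\partial_t\varrho_a+\partial_xJ_a=0,\qquad\frac{\dd}{\dd t}\int(\tau^0+\omega)=-\sum_a\int J_a\partial_xU_a,\\
&\frac{\dd}{\dd t}\int\phi\sum_am_aJ_a=\int\phi'(2\tau^0+\omega)
+\sum_a\int\Big[\frac{\hbar^2}{4m_a}\phi''\partial_x\varrho_a-\phi\varrho_a\partial_xU_a\Big].
\end{align*}
The last identity is the local virial theorem. It holds for all finite-energy states: the flow of $\phi$, acting on every coordinate, preserves orderings and the form domain, and one differentiates the quadratic form of $H$ along this flow. By approximation we may use the time-dependent field $\phi=u$. The $\hbar^2$ term is bounded by $C\hbar(1+\int\tau^0)\le C\hbar(1+\mathcal G)$.

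Now use
\[
\tau=\tau^0-u\sum_am_aJ_a+\frac{u^2}2\sum_am_a\varrho_a,\qquad
D_t\mu=-2\mu u_x,\qquad\frac{\dd}{\dd t}\int P=-2\int u_xP .
\]
These give
\begin{gather}
\dot{\mathcal E}=-2\int u_xe+\int u_x\omega-\sum_a\int F_av_a+O\big(\hbar(1+\mathcal G)\big),\label{bal}\\
F_a=m_aD_tu+\sigma_a\partial_x\mu+\partial_xU_a .\nonumber
\end{gather}
Apply (\ref{pos}) with $\chi=\sup|u_x|+u_x$, and use (\ref{coer}). The first two terms of (\ref{bal}) and the error are then at most $C\mathcal G$.

The third term is the work done by buoyancy. Equation (\ref{euler}) gives $\sum_a\rho_aF_a=0$, but the individual $F_a$ need not vanish. A direct estimate gives only $\sqrt{\mathcal G}$, which is insufficient. Let $\hat n_a(x)=N^{-1}\#\{j\in a:x_j\le x\}$, and define
\[
\mathcal C[F]=\sum_a\int F_a\,(\langle\hat n_a\rangle-n_a)\,\dd x .
\]
Since $D_t(\langle\hat n_a\rangle-n_a)=-v_a$,
\begin{equation}
-\sum_a\int F_av_a=\frac{\dd}{\dd t}\mathcal C[F]-\mathcal C[\tilde F],\qquad\tilde F_a=D_tF_a+u_xF_a .\label{corrector}
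\end{equation}
Both $F_a$ and $\tilde F_a$ are bounded, because $D_tu$ is Lipschitz and $D_t\mu_x=-3u_x\mu_x-2\mu u_{xx}$. Also $\sum_a\rho_a\tilde F_a=0$, because $D_t\rho_a=-\rho_au_x$. We shall bound $\mathcal C$ by the amount of tunnelling.

\emph{Tunnelling.} The order of the points $q_j$ is independent of time; we break ties by putting species 1 first. For $j\in1$ and $k\in2$, let $s_{jk}=1$ if $j$ precedes $k$ in this order, and $s_{jk}=-1$ otherwise. Define
\[
I=\#\{(j,k):s_{jk}(x_j-x_k)>0\},\qquad\mathcal I=\langle I\rangle/N^2 .
\]
An inverted pair has $|q_j-q_k|\le2\max(|x_j-q_j|,|x_k-q_k|)$. Since the classical density is bounded, $\mathcal I(0)\le C(\sqrt{D(0)}+1/N)$. We claim that
\begin{equation}
\mathcal I(t)\le\mathcal I(0)+\frac CN+C\int_0^t\mathcal G .\label{slip}
\end{equation}

For $\alpha=\infty$, $\mathcal I$ is constant. Otherwise, let $\ell_j$ be the distance from $x_j$ to the nearest like particle or wall, and put $\ell_{jk}=\min(\ell_j,\ell_k)$. Smooth $I$ to
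\[
\tilde I=\sum_{j,k}\chi_0\Big(\frac{s_{jk}(x_j-x_k)}{\ell_{jk}}\Big),\qquad
\chi_0(z)=\min\{1,\max\{0,z+\tfrac12\}\}.
\]
Call a pair \emph{active} if $|x_j-x_k|<\ell_{jk}/2$. Its members are nearest neighbours, and no particle belongs to two active pairs. Hence $|\tilde I-I|\le N$.

Only active terms have a nonzero gradient, and each coordinate enters at most three of them. Each such term depends on a ratio of differences of positions, and $u$ is Lipschitz. Therefore
\[
|\nabla\tilde I|^2\le C\sum_{j\in\partial}\ell_j^{-2},\qquad
\Big|\sum_ju(x_j)\partial_j\tilde I\Big|\le CN .
\]

The condition $j\in\partial$ says that an unlike particle lies between the two like neighbours, or walls, enclosing $x_j$. It does not depend on $x_j$ within that interval, and $\Psi$ vanishes at both ends. Hardy's inequality in $x_j$ thus gives $N^{-3}\langle|\nabla\tilde I|^2\rangle\le C\mathcal K_\partial$. It also shows that $\tilde I\Psi$ is in the form domain. The continuity equation in configuration space now yields
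\[
\frac1{N^2}\frac{\dd}{\dd t}\langle\tilde I\rangle
=\frac1{N^2}\sum_j\big\langle(u(x_j)+V_j)\,\partial_j\tilde I\big\rangle
\le\frac CN+\mathcal V+C\mathcal K_\partial .
\]
With (\ref{coer}) this proves (\ref{slip}). The same continuity equation gives
\begin{equation}
\dot D\le CD+2\sqrt{D\mathcal V}\le C(D+\mathcal G).\label{Ddot}
\end{equation}

\emph{Buoyancy.} We show that for any bounded $F$ with $\sum_a\rho_aF_a=0$, and any $0<\epsilon<1$,
\begin{equation}
|\mathcal C[F]|\le\|F\|_\infty\big[C\epsilon\,\mathcal G+C_\epsilon(D+\mathcal I+\lambda)\big].\label{Cb}
\end{equation}

Put $n=n_1+n_2$ and $\hat n=\hat n_1+\hat n_2$. Both $n_a$ are transported by the flow, so $n_1=\Theta(n)$ with $\Theta$ independent of time. Its derivative $\theta=\rho_1/(\rho_1+\rho_2)$ lies in $[0,1]$ and has bounded variation. For a fixed configuration set
\[
h(x)=|\hat n_1-\Theta(\hat n)|,\qquad s=\|\hat n-n\|_\infty,\qquad\iota=\frac I{N^2}+\frac1N .
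\]
Write $F_1=(1-\theta)f$ and $F_2=-\theta f$, where $f=F_1-F_2$. Then
\[
\sum_aF_a(\hat n_a-n_a)=f\big[\hat n_1-\Theta(\hat n)\big]
+f\big[\Theta(\hat n)-\Theta(n)-\theta(n)(\hat n-n)\big].
\]
The last bracket is at most $s$ times the variation of $\theta$ on $[n-s,n+s]$. Since $\dd x\le C\dd n$, its integral is at most $Cs^2$. It remains to bound $\int h$ and $s^2$.

Let $h_i$ be the value of $h$ where $\hat n=i/N$. In the reference order, $h_i\le C/N$. One reaches that order by $I$ adjacent transpositions, each of which changes a single $h_i$ by at most $1/N$. Moreover $h_0=0$ and $|h_{i+1}-h_i|\le1/N$. Consequently
\[
\frac1N\sum_ih_i\le C\iota,\qquad\|h\|_\infty^2\le C\iota .
\]
Let $h^b$ be the minimum of $h$ on cell $b$. The total variation of $h$ is at most one, and $\min w\le\hat w_b+(w_b-\hat w_b)_+$. Therefore
\begin{equation}
\int h\le\lambda+C\lambda\sum_bh^b\hat w_b+C\|h\|_\infty\sqrt{\mathcal B}
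\le\lambda+\epsilon\mathcal B+C_\epsilon\iota .\label{hb}
\end{equation}

For $s$, consider $y=\sum_a\sigma_a(\hat n_a-n_a)$. The function $\Sigma(z)=\sigma_1\Theta(z)+\sigma_2(z-\Theta(z))$ has slope at least $\sigma_-$, and $|y-\Sigma(\hat n)+\Sigma(n)|=\kappa h$. So $s\le C(\|y\|_\infty+\|h\|_\infty)$. Summing over the cells between $x$ and $x'>x$ gives
\[
y(x')-y(x)\ge-\sqrt{(x'-x)\mathcal B}-C\lambda .
\]
Average this over an interval of length $\epsilon$, to the right of a positive value of $y$ or to the left of a negative one. Near the walls use $y(0)=0$ and $|y(1)|\le C/N$ instead. The result is
\[
\|y\|_\infty\le\frac{\|y\|_1}\epsilon+\sqrt{\epsilon\mathcal B}+C\lambda,\qquad
\text{where}\quad\|y\|_1\le\frac CN\Big(1+\sum_j|x_j-q_j|\Big).
\]
Hence $\langle s^2\rangle\le C\epsilon\langle\mathcal B\rangle+C_\epsilon(D+\mathcal I+\lambda)$. With (\ref{hb}) and (\ref{coer}), this proves (\ref{Cb}).

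\emph{Conclusion.} Integrate (\ref{bal}) in time using (\ref{corrector}). Choose $\epsilon$ so that (\ref{Cb}) gives $|\mathcal C[F]|\le\frac12\mathcal G+C(D+\mathcal I+\lambda)$, and absorb $\frac12\mathcal G(t)$ on the left. Bound $D(t)$ and $\mathcal I(t)$ by (\ref{Ddot}) and (\ref{slip}). We obtain
\[
(\mathcal G+D+\mathcal I)(t)\le C\varepsilon_N+C\int_0^t(\mathcal G+D+\mathcal I).
\]
Gronwall's inequality and (\ref{coer}) prove (\ref{main}).

The bound on $D$ gives convergence of the densities, and $\int|v_a|\le\sqrt{\mathcal V}$ gives convergence of the currents. Applying (\ref{pos}) to $\|\chi\|_\infty\pm\chi$ shows that $\int\chi e=O(\varepsilon_N)$ for every Lipschitz $\chi$. This gives convergence of the energy density.

\section{Initial states, the threshold and the 1D alternating gas}

First we construct the initial states promised in Theorem 1. Let $l_a$ be the number of points $q_j(0)$ of species $a$ in cell $b$. Split the cell into two intervals with lengths proportional to $\sigma_al_a$, and fill each with a Dirichlet Fermi sea of one species. Then $\hat w_b=w_b+O(\lambda)$. An interval with $l_a\ge1$ particles has energy
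\[
\frac{\pi^2}6\sigma_a\hat w_b^2\Big(l_a+\frac32+\frac1{2l_a}\Big).
\]
Multiply the product state by $\exp\big(\frac i\hbar\sum_jm_j\int_0^{x_j}u\big)$. The result has $\omega=0$, $\int\tau=\frac{\pi^2}6\int w^3+O(\lambda)$ and $|x_j-q_j|\le\lambda$. Hence $\mathcal E(0)=O(\lambda)$ and $\varepsilon_N=O(N^{-1/2})$. This completes the proof of Theorem 1.

Next we show that the power of $\kappa$ in (\ref{thr}) is the right one for the collective potential.

\medskip\noindent\textbf{Proposition.} {\it Let $U_a=0$, $N_1=N_2$ and $\bar\sigma=(\sigma_1+\sigma_2)/2$, and let $E_N$ be the ground state energy of $NH$. If $\alpha\kappa^2\ge C_0\bar\sigma$, then $E_N/N^2\to\pi^2\bar\sigma^3/6$. There is $c_0>0$, depending only on $\sigma_\pm$, such that $\limsup E_N/N^2<\pi^2\bar\sigma^3/6$ whenever $0<\kappa\le c_0$ and $\alpha\kappa^2\le c_0$.}\medskip

The first claim follows from (\ref{coer}) and the states above, applied to $\rho_a=1/2$, $u=0$.

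For the second, rescale lengths so that the density and $\hbar$ equal one and the coupling is $\alpha$. Fill Dirichlet boxes of length $2n$ with $2n$ particles each; a leftover box is negligible as $N\to\infty$. For small $a>0$, let $\psi_F$ be the ground state of $2n$ spinless fermions in a box of length $n(2+a)$. In each box use the function $\psi_F\big((X_i+a\lfloor i/2\rfloor)_i\big)$ for every ordering in which each pair $(2l-1,2l)$ contains one particle of each species. Use zero for all other orderings. This state is continuous across all contact surfaces, so it is admissible.

The Gram determinant argument bounds the pair density of $\psi_F$ by $C|x-x'|^2$. Thus the shift removes at most $Cna^3$ of the squared norm, and the interaction costs at most $C\alpha a^2$ per particle. Each position in the ordering has mean inverse mass $\bar\sigma^3+\frac34\bar\sigma\kappa^2$. With $n=\lceil a^{-3/2}\rceil$, the energy per particle is therefore at most
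\[
\frac{\pi^2}6\Big(\bar\sigma^3+\frac34\bar\sigma\kappa^2\Big)(1-a+Ca^{3/2})+C\alpha a^2 .
\]
For large $\alpha$, take $a$ to be a small multiple of $1/\alpha$. The bound becomes $\frac{\pi^2}6\bar\sigma^3+C\kappa^2-c/\alpha$. This is below $\frac{\pi^2}6\bar\sigma^3$ at $\alpha=c_0/\kappa^2$ if $c_0$ is small. Monotonicity of $E_N$ in $\alpha$ finishes the proof.

When $\kappa>0$, the states in Theorem 1 have little contact between the species. The method also applies when every collision is between unequal masses. Take $\alpha=\infty$, $N_1=N_2$ and the ordering $1,2,1,2,\dots$, which is conserved. The classical version of this gas is a standard non-integrable model, for which hydrodynamics has been tested numerically~\cite{CGKD}.

Let $E_n(L)$ be the Dirichlet ground state energy of $2n$ alternating particles in length $L$, with $\hbar=1$. Put $h(n)=\inf_L[E_n(L)+\pi^2L/3]$. Placing boxes side by side shows that $h$ is subadditive, so we may define
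\[
\sigma_*=\lim_{n\to\infty}\frac{h(n)}{\pi^2n}=\inf_n\frac{h(n)}{\pi^2n}.
\]
Lemma 1 gives $\sigma_*\ge\bar\sigma+c\kappa^2$.

\medskip\noindent\textbf{Theorem 2.} {\it For the alternating gas, the estimates of Theorem 1 hold for regular solutions with $\rho_1=\rho_2$, after both $\sigma_a$ are replaced by $\sigma_*$ in (\ref{eos}) and in $e$. There are initial states with $\varepsilon_N\to0$.}\medskip

In any cell, freeze one or two particles at each end, so that the rest form complete pairs $1,2$. The bound $h(n)\ge\pi^2\sigma_*n$ then gives the impenetrable version of Lemma 2, with $\sigma_*$ in place of each $\sigma_i$ in $S$. Section V uses the relation between $\sigma_a$ and $m_a$ only through that lemma. It therefore applies unchanged, with $I=0$.

By scaling, $E_n(L)=\frac{\pi^2}6(2n\sigma_*)^3L^{-2}(1+o(1))$ as $n\to\infty$. To obtain the initial states, place such ground states, with $n$ of order $\sqrt N$, between consecutive quantiles of the initial density, and multiply by the same phase as before.

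\section{Summary}

We have derived real-time collective field equations from the many-body Schr\"odinger equation for 1D fermions of unequal masses. They hold at every fixed coupling in the range (\ref{thr}), for smooth mixtures and for sharp interfaces. Two estimates replace the usual assumption of local ergodicity. The excess energy bounds the interaction energy, which is the only part of the stress not fixed by scaling. It also bounds the rate at which the species pass through each other.

The result does not cover equal masses at finite coupling, free edges where the density vanishes, or times after a shock forms. The threshold is determined only up to a constant factor. For small mass differences and couplings well below it, the collective potential is different, and the planar dynamics there remains to be derived.

\end{document}
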